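\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }{\end{trivlist}}
\newenvironment{rmks}{\begin{trivlist}\item[]{\bf Remarks:} }{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }{\hfill $\Box$ \end{trivlist}}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\K}{\mathbf{H}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\CP}{{\mathbf C}{\rm P}}
\newcommand{\KP}{{\mathbf H}{\rm P}}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\title{Compact K\"ahler manifolds with holonomy in $U^*(2m)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent {\bf Abstract} We show that for $m\ge2$ a torsion-free connection with holonomy in $U^*(2m)$, or even in $GL(m,\K)\cdot U(1)$, on a compact complex manifold which admits a K\"ahler metric is the Levi-Civita connection of a locally hyperk\"ahler metric. A special case is Verbitsky's conjecture that there are no exotic hypercomplex structures. Without the K\"ahler assumption we construct compact $U^*(2m)$-manifolds with $c_1\neq0$ in arbitrarily high dimensions.

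\section{Introduction}
A torsion-free connection with holonomy in $U^*(2m)=SL(m,\K)\cdot U(1)$ makes a manifold into a complex manifold of dimension $2m$, and one may ask which compact complex manifolds arise. For $m=1$ the geometry is by convention that of scalar-flat K\"ahler surfaces, and besides tori, K3 surfaces and their quotients there are many rational and ruled examples. For general $m$, Hitchin proved that the plurigenera vanish unless the Ricci form is identically zero \cite[Proposition 2]{Hit}. This leaves room for higher-dimensional counterparts of the ruled surfaces, of which he noted that none were known.

We shall prove that among manifolds which admit a K\"ahler metric, and in particular among projective ones, there are none. For $m\ge 2$ the Ricci form always vanishes, and moreover the connection is Riemannian: after passing to a finite covering it is the Levi-Civita connection of a hyperk\"ahler metric. No relation is assumed between the K\"ahler metric and the connection.

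The closest earlier results concern hypercomplex manifolds, where the holonomy lies in $GL(m,\K)$. Verbitsky \cite{V1} showed that if such a manifold is compact and one of its complex structures admits a K\"ahler metric, then it carries \emph{some} hyperk\"ahler structure. He called the given hypercomplex structure \emph{exotic} if it is not itself hyperk\"ahler, and conjectured that this never happens. The conjecture was known for $m=1$ by Boyer's classification \cite{Boy}, and for complex tori by work of Pipitone Federico and Verbitsky \cite{PV}. Our theorem proves it in general. For the local geometry when the $U(1)$ factor is present we refer to \cite{Joy,Pont,AMP} and the recent paper \cite{Has}.

We first state the theorem and set up the algebra. The proof then reduces the holonomy in three stages. A positive form of codegree two produces a parallel volume form. Next we show that there are no rational curves on which the canonical bundle is negative, and this removes the $U(1)$ factor. We then find a cohomology class near which the Ricci-flat metrics of Yau's theorem detect the given quaternionic structure, and obtain a parallel metric.

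Finally we show that the K\"ahler assumption is needed in arbitrarily high dimensions, by constructing compact $U^*(2m)$-manifolds with non-zero first Chern class. The only earlier compact examples with $m>1$ and non-zero Ricci form that we know of are Pontecorvo's \cite{Pont}, which have $m=3$.

\section{The holonomy group $GL(m,\K)\cdot U(1)$}
Throughout, $M$ is connected, of real dimension $4m$ with $m\ge2$, and $n=2m$. A torsion-free connection $\nabla$ with holonomy in $GL(m,\K)\cdot U(1)$ preserves a bundle $Q$ of imaginary quaternions acting on the tangent bundle, together with a complex structure $I$ in $Q$. Locally we complete $I$ to a basis $I,J,K$ of $Q$. The holonomy lies in $U^*(2m)$ when there is also a parallel volume form.

\begin{thm}\label{main}
Let $M^{4m}$, $m\ge2$, be a compact manifold with a torsion-free connection $\nabla$ whose holonomy lies in $GL(m,\K)\cdot U(1)$. If $(M,I)$ admits a K\"ahler metric, then the holonomy of $\nabla$ is conjugate to a subgroup of $Sp(m)\cdot F$, with $F\subset U(1)$ finite. In particular, on a finite covering $\nabla$ is the Levi-Civita connection of a hyperk\"ahler metric whose complex structures span $Q$.
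\end{thm}

\begin{rmks}

\noindent 1. The Obata connection of a hypercomplex manifold has holonomy in $GL(m,\K)$. So the theorem, with \cite{Boy} for $m=1$, says that exotic hypercomplex structures do not exist.

\noindent 2. On a quaternionic manifold, any integrable complex structure $I$ which is a section of $Q$ is preserved by a unique torsion-free connection preserving $Q$ (see \cite{AMP}). Indeed, for any quaternionic connection $\nabla I=\theta_2\otimes K-\theta_3\otimes J$, and integrability says that $\theta_3=-\theta_2\circ I$. Changing the connection by a $1$-form $\alpha$ adds $2\alpha\circ J$ and $2\alpha\circ K$ to $\theta_2$ and $\theta_3$, so exactly one $\alpha$ makes both vanish. The theorem therefore applies to every compatible complex structure on a compact quaternionic manifold of dimension at least $8$.
\end{rmks}

Let $L$ be the unitary line bundle associated to the character $(A,e^{i\theta})\mapsto e^{2i\theta}$. As a real bundle it is spanned by $J$ and $K$, so a local choice of $J$ trivializes it. If $K_M$ is the canonical bundle, then $K_M\otimes L^m$ is associated to the positive real character $(\det A)^{-1}$. The following is Lemma 3 of \cite{Hit}, extended to cover the case where there is no parallel volume form.

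\begin{lemma}\label{curv}
The curvature forms of $L$ and $K_M\otimes L^m$ are of type $(1,1)$ and invariant under $J$.
\end{lemma}
\begin{prf}
Write the curvature as $A+r_0I$, where $A$ takes values in $\mathfrak{gl}(m,\K)$, and put $r=ir_0$. The two forms are $2r$ and $-\tr A$, the trace being taken on $T^{1,0}$. Let $x,y,z\in T^{1,0}$ and write $x'=Jx\in T^{0,1}$. The curvature acts by $y\mapsto Ay+ry$ and $y'\mapsto(Ay-ry)'$.

The $(0,1)$ part of the Bianchi identity for $x,y,z'$ gives $A(x,y)z=r(x,y)z$. The identity for $x,y,z$ then says that the cyclic sum of $r(x,y)z$ vanishes. Since $n\ge3$ we get $r(x,y)=0$ and $A(x,y)=0$, so the curvature has type $(1,1)$.

The identities for $x,y,z'$ and $x,y',z'$ now show that $A(x,z')y+r(x,z')y$ is symmetric in $x,y$, and that $A(x,z')y-r(x,z')y$ is symmetric in $y,z$. Hence the complete skew-symmetrization of $r(x,z')y$ vanishes, and so $r(x,z')$ is symmetric. It follows that
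$$A(x,z')y-r(y,z')x+r(x,y')z$$
is totally symmetric. Taking the trace over $y$, we see that $\tr A(x,z')$ is symmetric too. But a $(1,1)$-form $\beta$ is $J$-invariant precisely when $\beta(x,z')$ is symmetric.
\end{prf}

Thus $L$ is a holomorphic line bundle. We write $\rho$ for its Chern form, which for a $U^*(2m)$-manifold is a constant multiple of the Ricci form.

The map $\varphi\mapsto\varphi\circ J$ is a parallel homomorphism $\xi:\Lambda^{1,0}\to\Lambda^{0,1}\otimes L^{-1}$. Setting $\xi=0$ on $\Lambda^{0,1}$, we extend it to an even derivation
$$\xi:\Lambda^{p,q}\otimes L^k\to\Lambda^{p-1,q+1}\otimes L^{k-1}.$$
This is contraction with a parallel vector-valued $(0,1)$-form. Since $\nabla$ is torsion-free that form is $\bar\partial$-closed, and so \emph{$\xi$ commutes with $\bar\partial$}.

Call a basis $\varphi_1,\dots,\varphi_n$ of $\Lambda^{1,0}$ \emph{adapted} if $\xi\varphi_{2j-1}=-\bar\varphi_{2j}$ and $\xi\varphi_{2j}=\bar\varphi_{2j-1}$. A real $(1,1)$-form splits as $\alpha=\alpha^++\alpha^-$ with $J^*\alpha^\pm=\mp\alpha^\pm$, and $\alpha^+$ is positive if $\alpha$ is. In suitable adapted bases the two parts have the normal forms
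$$\alpha^\pm=i\sum_{j=1}^m c_j^\pm(\varphi_{2j-1}\wedge\bar\varphi_{2j-1}\pm\varphi_{2j}\wedge\bar\varphi_{2j}).$$
Define an $L$-valued $(2,0)$-form $\Omega_\alpha$ by $\xi\alpha=2i\bar\Omega_\alpha$. From the normal forms we find
\begin{equation}\label{Om}
\xi\alpha^-=0,\qquad\Omega_\alpha=\sum_jc_j^+\varphi_{2j-1}\wedge\varphi_{2j},\qquad i\xi\Omega_\alpha=\alpha^+,\qquad J^*\Omega_\alpha=\bar\Omega_\alpha .
\end{equation}
If $\alpha$ is closed then $\bar\partial\bar\Omega_\alpha=0$. For a K\"ahler form on a hypercomplex manifold, $\Omega_\alpha$ is the HKT form used in \cite{V1}.

\section{From K\"ahler to holonomy $U^*(2m)$}
From now until the end of Section \ref{hk}, $M$ is as in Theorem \ref{main}. Let $\omega$ be a K\"ahler form and $\Omega=\Omega_\omega$. Choose a smooth section $\Theta$ of $K_M\otimes L^m$ which in adapted bases is a positive multiple of $\varphi_1\wedge\dots\wedge\varphi_n$. Then $\nabla\Theta=\theta\otimes\Theta$ for a real $1$-form $\theta$, and $\nu=\Theta\wedge\bar\Theta$ is a positive volume form. Consider
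\begin{equation}\label{Psi}
\Psi=i\,\xi\Theta\wedge\bar\Omega^{m-1}.
\end{equation}
The powers of $L$ cancel, so this is an ordinary form of type $(n-1,n-1)$. Forms of this kind appear for $SL(m,\K)$-manifolds in \cite{V2}.

Let $\beta$ be a real $(1,1)$-form. Applying $\xi$ to $\beta\wedge\Theta\wedge\bar\Omega^{m-1}$, which vanishes for reasons of type, we get
\begin{equation}\label{pair}
\beta\wedge\Psi=2\,\Theta\wedge\bar\Omega_\beta\wedge\bar\Omega^{m-1}.
\end{equation}
Diagonalize $\omega^+$ and $\beta^+$ simultaneously. Then the right hand side is seen to be a positive volume form, independent of $\beta$, times the trace of $\beta^+$ with respect to $\omega^+$. Thus $\Psi$ is real and strictly positive, and $\beta\wedge\Psi=0$ when $\beta$ is $J$-invariant. Also $\bar\partial\Psi=\theta^{0,1}\wedge\Psi$, so by reality $d\Psi=\theta\wedge\Psi$.

One consequence will be used twice: \emph{an exact $J$-invariant real $(1,1)$-form vanishes}. For by the $\partial\bar\partial$-lemma it equals $i\partial\bar\partial f$, and the maximum principle applied to $i\partial\bar\partial f\wedge\Psi=0$ makes $f$ constant.

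\begin{prp}\label{vol}
The section $\Theta$ can be chosen parallel. Hence the holonomy lies in $U^*(2m)$, $K_M\cong L^{-m}$ and $d\Psi=0$.
\end{prp}
\begin{prf}
The curvature $d\theta$ is exact, and by Lemma \ref{curv} it is a $J$-invariant $(1,1)$-form. So it vanishes. Rescaling $\Theta$ we may assume that $\theta$ is harmonic, so that $\theta=\phi+\bar\phi$ for a closed holomorphic $1$-form $\phi$. Then
$$0=\int_Md(\bar\phi\wedge\Psi)=\int_M\phi\wedge\bar\phi\wedge\Psi,$$
and since $\Psi$ is strictly positive, $\phi=0$.
\end{prf}

We fix this choice of $\Theta$.

\section{From holonomy $U^*(2m)$ to $SU^*(2m)$}
We shall show that $L$ cannot be positive on a rational curve. Such a curve would move in a large family. We bound the size of the family in two ways, the first of which depends on the fact that $\rho$ has as many negative directions as positive ones.

\begin{lemma}\label{small}
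Let $U$ be a compact connected K\"ahler manifold and $e:U\to M$ a holomorphic map such that $e^*[\rho]=c\,e^*[\omega]$ with $c>0$. Then $\dim e(U)\le m$.
\end{lemma}
\begin{prf}
Write $e^*\rho=c\,e^*\omega+i\partial\bar\partial f$ and let $r=\dim e(U)$. The image $B$ of the locus where $de$ has rank less than $r$ is an analytic set of dimension less than $r$. There is a function $u$, smooth on $M\setminus B$ and tending to $-\infty$ along $B$, with $i\partial\bar\partial u\ge-C\omega$ for some constant $C$ \cite[Section 2]{DP}. Choose $\epsilon>0$ with $\epsilon C<c$. The function $f-\epsilon\,u\circ e$ attains its minimum at a point outside $e^{-1}(B)$, and there
$$e^*\rho\ge(c-\epsilon C)\,e^*\omega.$$
So $\rho$ is positive definite on an $r$-dimensional subspace $W\subset T^{1,0}$, namely the image of $de$.

Since $\rho$ is $J$-invariant, $\rho(J\bar x,Jx)=-\rho(x,\bar x)$. Hence $\rho$ is negative definite on $J\bar W\subset T^{1,0}$. These two subspaces meet only in zero, and so $2r\le n$.
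\end{prf}

The second bound depends on the presence of a factor $\bar\Omega$ in (\ref{Psi}), and so fails for $m=1$.

\begin{lemma}\label{lines}
Let $U$ be a $\CP^1$-bundle over a compact connected K\"ahler manifold, and $e:U\to M$ a holomorphic map such that $e^*L$ has degree $1$ on the fibres. Then $\dim e(U)\le n-2$.
\end{lemma}
\begin{prf}
The bundle ${\mathcal O}(-1)$ on $\CP^1$ has no cohomology, so by the Leray spectral sequence $H^2(U,e^*L^{-1})=0$. Thus $e^*\bar\Omega=\bar\partial\gamma$, and
$$e^*\Psi=i\,e^*(\xi\Theta)\wedge\bar\partial\gamma\wedge e^*\bar\Omega^{m-2}$$
is $\bar\partial$-exact. Suppose that $\dim e(U)\ge n-1$. Let $N=\dim U$ and let $\kappa$ be a K\"ahler form on $U$. Then $e^*\Psi\wedge\kappa^{N-n+1}$ has integral zero. But it is non-negative, and positive wherever $de$ has rank at least $n-1$, which is a contradiction.
\end{prf}

\begin{prp}\label{nocurve}
There is no rational curve $C\subset M$ with $L\cdot C>0$.
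\end{prp}
\begin{prf}
We follow the dimension count familiar from Mori theory \cite[IV.2]{Kol}. Curves of bounded area lie in finitely many homology classes. So if such curves exist we can choose one, $C$, of least area $\delta$. Put $d=L\cdot C\ge1$, so that $-K_M\cdot C=md$.

The space of holomorphic maps $\CP^1\to M$ has an irreducible component ${\mathcal H}$ through the normalization of $C$ with $\dim{\mathcal H}\ge md+n$. Any limit of the corresponding cycles is a sum of rational curves, one of which has positive $L$-degree. By minimality the limit is therefore reduced and irreducible. It follows that ${\mathcal R}={\mathcal H}/PGL(2,\C)$ is compact. It carries a $\CP^1$-bundle $U_0$ with an evaluation map $e:U_0\to M$, and $\dim U_0\ge md+n-2$. Since ${\mathcal R}$ injects into the cycle space of a compact K\"ahler manifold, any irreducible compact complex space which is finite over ${\mathcal R}$ has a resolution which is K\"ahler \cite{Fuj,Var}.

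Let $k$ be the codimension of $e(U_0)$. Take $x\in e(U_0)$ and an irreducible component of $e^{-1}(x)$. It is finite over ${\mathcal R}$, and its dimension $s$ satisfies
$$s\ge\dim U_0-(n-k)\ge md-2+k.$$
Let $S$ be a K\"ahler resolution of this component and $\pi:U\to S$ the pull-back of $U_0$. This bundle has a section $\Sigma$ which $e$ contracts to $x$. A class in $H^2(U,\R)$ which vanishes on $\Sigma$ and on a fibre is zero. Hence $e^*[\rho]=(d/\delta)\,e^*[\omega]$, and Lemma \ref{small} gives $\dim e(U)\le m$.

On the other hand $\dim e(U)=s+1$. To see this, write $h=e^*[\omega]=\delta[\Sigma]+\pi^*b$. Since $h\cdot[\Sigma]=0$ we have
$$\pi_*(h^2)=\delta b,\qquad\int_Uh^{s+1}=\delta\int_Sb^s.$$
The form $\pi_*(e^*\omega^2)$, evaluated on a tangent vector to $S$, is a positive constant times the squared $L^2$ norm of the normal variation of the curve. It is therefore semi-positive, and it is positive at a general point because $S\to{\mathcal R}$ is generically finite onto its image. So $\int_U h^{s+1}>0$, as required.

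We now have $md-1+k\le m$. As $m\ge2$, this forces $d=1$ and $k\le1$. But that contradicts Lemma \ref{lines}, applied to the pull-back of $U_0$ to a K\"ahler resolution of ${\mathcal R}$.
\end{prf}

To pass from curves to curvature we use the theorem that \emph{a compact K\"ahler manifold is uniruled if and only if $c_1(K_M)$ contains no closed positive current}. This is due to Boucksom, Demailly, P\u{a}un and Peternell \cite{BDPP} for projective manifolds and to Ou \cite[Theorem 1.1]{Ou} in general. We need it only here, and not at all in the hypercomplex case, where $L$ is trivial from the outset.

\begin{prp}\label{flat}
The form $\rho$ vanishes, and on a finite Galois covering of $M$ the holonomy lies in $SU^*(2m)=SL(m,\K)$.
\end{prp}
\begin{prf}
A uniruled manifold contains a free rational curve $C$, and this has $K_M\cdot C\le-2$. So by Proposition \ref{nocurve}, $M$ is not uniruled, and $c_1(K_M)=-m[\rho]$ contains a closed positive current $T$. Since $\Psi$ is closed and $\rho$ is $J$-invariant,
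$$\int_MT\wedge\Psi=-m\int_M\rho\wedge\Psi=0.$$
Hence $T=0$. Then $\rho$ is exact and $J$-invariant, so it vanishes.

A compact K\"ahler manifold with $c_1=0$ in real cohomology has a finite covering with trivial canonical bundle \cite{Bea}. On that covering the flat unitary bundle $L^m$ is holomorphically trivial, and so has trivial monodromy. Thus $L$ has finite monodromy, and we take the covering defined by its kernel.
\end{prf}

\section{From holonomy $SU^*(2m)$ to hyperk\"ahler}\label{hk}
\subsection{A cohomology class}
Suppose now that the holonomy lies in $SL(m,\K)$. Then $J$ is global and parallel, and $\Theta$ is a holomorphic volume form. The operator $\xi$ induces a derivation of bidegree $(-1,1)$ of the ring $H^*(M,\C)=\bigoplus H^{p,q}$.

The connection preserves a whole sphere of complex structures $I_\zeta$, whose $(1,0)$-forms are $\varphi+\zeta\,\xi\varphi$. The Kodaira-Spencer class of this family at $I$ is thus the class of $\xi$, and the same is true, up to a non-zero factor, at any other point with its own operator $\xi$. As in \cite{V3}, it is useful to move to a general member.

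For $\zeta$ in a small disc, $I_\zeta$ admits a K\"ahler metric by the Kodaira-Spencer stability theorem. For each rational cohomology class of degree $2k$, the set of $\zeta$ where it has type $(k,k)$ is analytic. Choose $\zeta$ outside the countably many of these sets which are not the whole disc. Every rational class of type $(k,k)$ for $I_\zeta$ then remains so nearby, and is therefore annihilated by the Kodaira-Spencer class \cite[Section 5.3]{Voi}. Replacing $I$ by $I_\zeta$, and choosing $J$, $\Theta$ and $\omega$ afresh, we may assume that
\begin{equation}\label{gen}
\xi[Y]=0\quad\mbox{for every analytic subvariety }Y\subset M.
\end{equation}

By Hodge theory there is a holomorphic $2$-form $\eta$ with $\Omega=\eta+\partial\gamma$. We have $\eta^m=m!\,\lambda\Theta$ for a constant $\lambda$. Since $\int_M\eta^m\wedge\bar\Theta=\int_M\Omega^m\wedge\bar\Theta>0$, this constant is positive and $\eta$ is symplectic. Our aim is to prove that $\eta$ is parallel. If this were known, $i\xi\eta$ would be the natural candidate for a parallel K\"ahler form. So consider its Dolbeault class
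$$a=[i\xi\eta]\in H^{1,1}.$$

\begin{lemma}\label{class}
The class $a$ is real, and in cohomology
\begin{equation}\label{xi}
\xi[\omega]=\xi a=2i[\bar\eta],\qquad\xi[\eta]=-ia,\qquad\xi[\bar\eta]=0.
\end{equation}
\end{lemma}
\begin{prf}
The real bilinear form $(\alpha,\beta)\mapsto\int_M\alpha\,\beta\,\eta^{m-1}\bar\eta^{m-1}$ on $H^{1,1}$ is non-degenerate. This is because $\eta$ is parallel for any Ricci-flat K\"ahler metric, so that multiplication by $\eta^{m-1}\wedge\bar\eta^{m-1}$ is a parallel isomorphism $\Lambda^{1,1}\to\Lambda^{n-1,n-1}$, and hence an isomorphism on harmonic forms. Let $\beta$ be a closed real $(1,1)$-form. Applying $\xi$ to $\eta^m\wedge\beta\wedge\bar\eta^{m-1}=0$ and using (\ref{pair}), we get
$$\int_Ma\,\beta\,\eta^{m-1}\bar\eta^{m-1}=\frac2m\int_M\eta^m\wedge\bar\Omega_\beta\wedge\bar\Omega^{m-1}=(m-1)!\,\lambda\int_M\beta\wedge\Psi.$$
This is real for all such $\beta$, so $a$ is real.

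Of the identities (\ref{xi}), only $\xi a=2i[\bar\eta]$ needs proof. We have $\xi^2\eta=2J^*\eta$ and $J^*\eta=\bar\Omega-J^*\partial\gamma$, so we must show that the $\bar\partial$-closed form $J^*\partial\gamma$ is $\bar\partial$-exact. By Serre duality and Hodge theory it is enough to pair it with $\Theta\wedge\bar\sigma$, where $\sigma$ is a holomorphic $(n-2)$-form. Now $J^*$ is the identity on forms of top degree and $J^*\Theta=\bar\Theta$, so
$$\int_M\Theta\wedge\bar\sigma\wedge J^*\partial\gamma=\int_M\bar\Theta\wedge J^*\bar\sigma\wedge\partial\gamma.$$
On $(p,0)$-forms $\nabla^{0,1}=\bar\partial$. Hence $\nabla^{1,0}\bar\sigma=0$, and since $J$ is parallel, $\nabla^{1,0}J^*\bar\sigma=0$. As $\nabla$ is torsion-free this gives $\partial J^*\bar\sigma=0$, and the integral vanishes by Stokes' theorem.
\end{prf}

\begin{lemma}\label{nef}
For every $t>0$ the class $a+t[\omega]$ is K\"ahler. Moreover
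\begin{equation}\label{numbers}
\int_M\frac{a^n}{n!}=\lambda^2\int_M\nu,\qquad\int_M\frac{\eta\,\bar\eta\,a^{n-2}}{(n-2)!}=m\lambda^2\int_M\nu.
\end{equation}
\end{lemma}
\begin{prf}
Let $Y$ be an irreducible subvariety of dimension $p$, and for $k+2j\le p$ put
$$N(k,j)=\int_Ya^k(\eta\bar\eta)^j\omega^{r},\qquad r=p-k-2j.$$
For $k\ge1$ the class $z=a^{k-1}\eta^{j+1}\bar\eta^j\omega^r$ has type $(p+1,p-1)$, so $z\cdot[Y]=0$. Applying $\xi$ and using (\ref{gen}) gives $\int_Y\xi z=0$. By (\ref{xi}) this reads
\begin{equation}\label{rec}
(j+1)N(k,j)=2(k-1)N(k-2,j+1)+2r\,N(k-1,j+1),
\end{equation}
where a term with zero coefficient is omitted.

The forms $\eta^j\wedge\bar\eta^j$ are semi-positive, so $N(0,j)\ge0$. By induction on $k$, every $N(k,j)$ is non-negative. As $N(0,0)>0$, it follows that $\int_Y(a+t[\omega])^p>0$ for all $t>0$. The theorem of Demailly and P\u{a}un \cite{DP} states that the K\"ahler cone is a connected component of the set of real $(1,1)$-classes $\alpha$ with $\int_Y\alpha^{\dim Y}>0$ for all irreducible $Y$. Since $a+t[\omega]$ is K\"ahler for large $t$, it is K\"ahler for all $t>0$.

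Finally take $Y=M$ and $r=0$ in (\ref{rec}). This gives $N(n,0)=2(n-1)N(n-2,1)$ and, on iteration, $N(n,0)=n!\,(m!)^{-2}N(0,m)$. Since $N(0,m)=(m!)^2\lambda^2\int_M\nu$, we obtain (\ref{numbers}).
\end{prf}

\subsection{The metric}
We do not yet know that $a$ itself is K\"ahler, so we approach it from inside the K\"ahler cone.

\begin{prp}\label{par}
The form $\eta$ is parallel, and $i\xi\eta$ is the K\"ahler form of a hyperk\"ahler metric with Levi-Civita connection $\nabla$.
\end{prp}
\begin{prf}
By Yau's theorem \cite{Yau}, for $t>0$ there is a K\"ahler form $\omega_t\in a+t[\omega]$ with $\omega_t^n=n!\,c_t\nu$, where $c_t$ is a constant. It is Ricci-flat, and by (\ref{numbers}) $c_t\to\lambda^2$ as $t\to0$. Put $\Omega_t=\Omega_{\omega_t}$ and define a positive function $p_t$ by $\Omega_t^m=m!\,p_t\Theta$. By (\ref{xi}), $\Omega_t-(1+t)\eta$ is $\partial$-exact. Hence
\begin{equation}\label{p}
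\int_Mp_t\,\nu=(1+t)^m\lambda\int_M\nu.
\end{equation}

We use the pointwise inner product on $(2,0)$-forms given by
$$\langle\alpha,\beta\rangle_t\,\frac{\omega_t^n}{n!}=\alpha\wedge\bar\beta\wedge\frac{\omega_t^{n-2}}{(n-2)!}.$$
By Bochner's argument $\eta$ is parallel for the metric $\omega_t$, so its norm $b_t=|\eta|_t$ is a constant. From (\ref{numbers}), $b_t\to\sqrt m$, and by Stokes' theorem
\begin{equation}\label{inner}
\int_M\langle\Omega_t,\eta\rangle_t\,\nu=(1+t)\,b_t^2\int_M\nu.
\end{equation}

At any point there is an adapted basis, orthonormal for $\omega_t^+$, in which $\omega_t^-$ has its normal form. That is,
$$\omega_t=i\sum_j\bigl((1+s_j)\varphi_{2j-1}\wedge\bar\varphi_{2j-1}+(1-s_j)\varphi_{2j}\wedge\bar\varphi_{2j}\bigr),\qquad|s_j|<1.$$
Then $\Omega_t=\sum\varphi_{2j-1}\wedge\varphi_{2j}$, and so
$$c_t=p_t^2\prod_j(1-s_j^2),\qquad|\Omega_t|_t^2=\sum_j(1-s_j^2)^{-1}.$$
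This gives the pointwise bounds
\begin{equation}\label{bounds}
\sqrt m\le|\Omega_t|_t\le\sqrt m\;p_t/\sqrt{c_t}.
\end{equation}

Let $w_t=\Omega_t/|\Omega_t|_t-\eta/b_t$, a difference of unit vectors. Using (\ref{p}), (\ref{inner}) and (\ref{bounds}),
\begin{eqnarray*}
\frac{\sqrt m}{2}\int_M|w_t|_t^2\,\nu&\le&\int_M\Bigl(|\Omega_t|_t-b_t^{-1}\,{\rm Re}\,\langle\Omega_t,\eta\rangle_t\Bigr)\nu\\
&\le&\Bigl(\sqrt m\,\frac{(1+t)^m\lambda}{\sqrt{c_t}}-(1+t)b_t\Bigr)\int_M\nu,
\end{eqnarray*}
and the right hand side tends to zero with $t$.

To convert this to the fixed metric $\omega$, note that $|w_t|_\omega\le(\tr_\omega\omega_t)\,|w_t|_t$. The integral of $\tr_\omega\omega_t$ is bounded as $t\to0$, because $\int_M\omega_t\wedge\omega^{n-1}$ depends only on the class of $\omega_t$. By the Cauchy-Schwarz inequality $\int_M|w_t|_\omega^{1/2}\,\nu\to0$. So along a sequence of values of $t$,
$$\Omega_t/|\Omega_t|_t\longrightarrow\eta/\sqrt m\quad\mbox{almost everywhere.}$$

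At each point the forms $\Omega_\alpha$ with $\alpha=\alpha^+\ge0$ make up a closed cone, which contains $\Omega_t$. So $\eta$ lies in this cone almost everywhere, and by continuity everywhere. Since $\eta$ is non-degenerate, (\ref{Om}) shows that $\alpha=i\xi\eta$ is positive definite, that $J^*\alpha=-\alpha$, and that $\eta=J^*\bar\eta$.

Now $\eta$ is holomorphic, so $\nabla^{0,1}\eta=0$. It follows that $\nabla^{1,0}\eta=J^*\nabla^{1,0}\bar\eta=0$ as well. Thus $\eta$ and $\alpha$ are parallel, and $\alpha$ defines a parallel metric which is Hermitian for $I,J,K$. Being torsion-free, $\nabla$ is its Levi-Civita connection.
\end{prf}

We can now complete the proof of Theorem \ref{main}. By Propositions \ref{flat} and \ref{par}, a finite Galois covering of $M$ has a parallel metric which is Hermitian for all the complex structures in $Q$. The covering group preserves $\nabla$ and $Q$, so the average of this metric has the same properties and descends to $M$. The holonomy therefore lies in $Sp(m)\cdot U(1)$. Since $L$ has finite monodromy, it lies in $Sp(m)\cdot F$ with $F$ finite. \hfill$\Box$

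\section{Compact examples}
The scalar-flat ruled surfaces show that Theorem \ref{main} is false for $m=1$. We now use them to build compact examples in higher dimensions which contain exactly the curves that Proposition \ref{nocurve} excludes. The idea is to apply the Clifford algebra construction of Kuga and Satake \cite{KS} at each point of the twistor space.

\begin{prp}\label{ex}
For each $k\ge1$ there is a compact $U^*(2m)$-manifold with $m=128k+1$ which contains a rational curve $C$ with $K_M\cdot C=-2m$. In particular $c_1(M)\ne0$ in real cohomology, and the Ricci form is not zero.
\end{prp}
\begin{prf}
The group $G=SL(2,\R)\times SU(2)$ acts on $\C^4=\C^2\otimes\C^2$ preserving a complex inner product $q$ and a compatible quaternionic structure $j$. The $j$-invariant planes $\ell\subset\C^4$ are the points of $\KP^1$, whose twistor space is $\CP^3$. The open set $B$ on which $q|_\ell$ is non-degenerate is $D\times\CP^1$, the product of the hyperbolic disc and the sphere, with its scalar-flat K\"ahler structure \cite[Section 5]{Hit}.

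Identify $S^2\C^4$ with the self-adjoint endomorphisms of $\C^4$. Let $W\cong\R^{10}$ be its real form, with the non-degenerate quadratic form
$$b(A)=\tr A^2-(\tr A)^2.$$
Every $z\otimes z$ is null for $b$. For $\ell\in B$ the restriction of $b$ to $S^2\ell$ is $-2\det(A|_\ell)$, whose null vectors are just the $z\otimes z$ with $z\in\ell$. No non-zero such vector is real, so $b$ is definite on the real $3$-plane $\Pi_\ell=S^2\ell\cap W$.

Let $V$ be the even Clifford algebra of $(W,b)$, which has dimension $512$. Left multiplication by $\Lambda^2\Pi_\ell$ makes $V$ a quaternionic vector space. For $0\ne z\in\ell$ we can write $z\otimes z$ as a multiple of $e_1+ie_2$, with $e_1,e_2\in\Pi_\ell$ orthonormal for $\pm b$. The kernel of left multiplication by $z\otimes z$ on $V\otimes\C$ is then an eigenspace of $e_1e_2$. It is therefore the $(0,1)$-space of one of the complex structures in $\Lambda^2\Pi_\ell$, and it depends holomorphically on $[z]$.

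The twistor line ${\rm P}(\ell)$ thus parametrizes both the sphere of complex structures on $T_\ell B$ and the sphere of complex structures on $V$. Both parametrizations are holomorphic and commute with the antipodal map. So they differ by a rotation, which identifies the two quaternion algebras. This defines an almost quaternionic structure $Q$ on $B\times V^k$, a manifold of dimension $4m$.

A compatible complex structure on an open set of $B$ is a holomorphic section of the twistor space. The corresponding section of $Q$ is then integrable, because its $(0,1)$-space in $V^k\otimes\C$ varies holomorphically over $B$. Applying this to the constant complex structures on an affine chart $\K\subset\KP^1$, we see that $Q$ is locally spanned by a hypercomplex structure, and so is quaternionic. Applying it to the complex structure of $D\times\CP^1$ gives a global complex structure $I$. By Remark 2 after Theorem \ref{main}, there is a unique torsion-free connection $\nabla$ preserving $Q$ and $I$.

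The group $(G\times\{\pm1\})\ltimes V^k$ acts transitively on $B\times V^k$. It preserves $Q$ and $I$, hence $\nabla$, and it preserves the product volume form $\nu$. So $\nabla\nu=\theta\otimes\nu$ for an invariant $1$-form $\theta$. The stabilizer of a point contains an element which acts as $-1$ on the tangent space, so $\theta=0$ and the holonomy lies in $U^*(2m)$.

It remains to find a compact quotient. The action of $G$ on $B$ and $W$ factors through $SO_0(2,1)\times SO(3)$, and $W=\R\oplus(\R^{2,1}\otimes\R^3)$. Let $f={\rm diag}(1,1,-\sqrt2)$ and let $\tau$ be the non-trivial automorphism of $\Z[\sqrt2]$. Let $\Gamma\subset SO_0(2,1)$ be a torsion-free subgroup of finite index in $SO(f,\Z[\sqrt2])$. This is a classical cocompact Fuchsian group, and we embed it in $SO_0(2,1)\times SO(3)$ by $\gamma\mapsto(\gamma,\gamma^\tau)$.

Regard $\R^{2,1}\otimes\R^3$ as the space of $3\times3$ matrices, on which $\Gamma$ acts by $X\mapsto\gamma X(\gamma^\tau)^T$. The matrices over $\Z[\sqrt2]$ with $X^\tau=X^T$ form an invariant lattice. On this lattice the invariant quadratic form $\tr(X^TfXf^\tau)$ takes integer values, and by irreducibility $b$ is a real multiple of that form. After scaling lattices in the two summands, we get a $\Gamma$-invariant lattice in $W$ on which $b$ is integral. Its even Clifford algebra is a $\Gamma$-invariant lattice $\Lambda\subset V$. Then
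$$M=(B\times V^k)/(\Gamma\ltimes\Lambda^k)$$
is a compact $U^*(2m)$-manifold, a torus bundle over a ruled surface.

The bundle $L$ is pulled back from $B$, where it is the anticanonical bundle. So it has degree $2$ on the curve $C=\{{\rm pt}\}\times\CP^1\times\{0\}$, and $K_M\cdot C=-2m$.
\end{prf}

\begin{rmk}
We do not claim that these examples have holonomy equal to $U^*(2m)$, and we have not been able to decide whether the full group occurs on a compact manifold with $m\ge2$. Theorem \ref{main} shows that no such manifold can admit a K\"ahler metric. The same holds for any other non-compact subgroup of $GL(m,\K)\cdot U(1)$ which is closed.
\end{rmk}

\end{document}
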